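\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}

\title[Injectivity in second-gradient Nonlinear Elasticity]
{A short proof of injectivity in second-gradient Nonlinear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q>1$ and $(1-\frac1q)a\geq 1$. Hencl and Mohanta proved that a planar
$W^{2,q}$ mapping with $|J_f|^{-a}\in L^1$ and with the boundary values of a
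homeomorphism is itself a homeomorphism. We give a short proof, in which the
same one-dimensional lemma is applied first to $J_f$ and then to $f-y$. It needs
no coverings, no measurable selection and no theory of mappings of finite
distortion. We also recover their result on the projections of $\{J_f=0\}$ in
$\RR^n$.
\end{abstract}

\maketitle

\section{Introduction}

A deformation $f:\Om\to\RR^n$ of an elastic body $\Om\subset\RR^n$ should be
injective, since two pieces of matter cannot occupy the same place. In
second-gradient models, which go back to Toupin \cite{T}, one hopes to deduce
this from the boundary data and from the finiteness of an energy that controls
$$
\int_\Om \Bigl(|D^2f(x)|^q+\frac{1}{|J_f(x)|^{a}}\Bigr)\,dx,
\qquad\text{where } J_f=\det Df .
$$
We refer to \cite{HK} and \cite{CHMS} for the mechanical background.

The aim of this note is an elementary proof of the following theorem of Hencl and
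Mohanta \cite[Theorem 1.1]{HM}. As usual, Lipschitz domains are bounded and $f$
is identified with its continuous representative.

\begin{thm}\label{main}
Suppose that $\Om\subset\RR^2$ is a Lipschitz domain, $q>1$ and
$(1-\frac1q)a\geq1$. If $f\in W^{2,q}(\Om,\RR^2)$ satisfies
$|J_f|^{-a}\in L^1(\Om)$ and its trace on $\partial\Om$ coincides with a
homeomorphism $f_0:\overline\Om\to f_0(\overline\Om)\subset\RR^2$, then $f$ maps
$\Om$ homeomorphically onto $f(\Om)$.
\end{thm}

Earlier versions are due to Healey and Kr\"omer \cite{HK}, for $q>2$ and
$(1-\frac2q)a\geq2$, and to Campbell, Hencl, Menovschikov and Schwarzacher
\cite{CHMS}, for $q>\frac43$, $a\geq 1$ and $(\frac32-\frac2q)a\geq1$. When
$(1-\frac1q)a<1$ the mapping can fold (see \cite[Example 5.1]{CHMS}), so the
range of exponents cannot be enlarged.

As in \cite{CHMS} and \cite{HM}, the first task is to show that the Jacobian has
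one sign. This is contained in \cite[Theorem 1.2]{HM}, which we reprove as well.

\begin{thm}\label{technical}
Suppose that $\Om\subset\RR^n$ is a domain, $n\geq2$, $q>1$ and
$(1-\frac1q)a\geq1$. If $f\in W^{2,q}(\Om,\RR^n)$ satisfies
$|J_f|^{-a}\in L^1(\Om)$, then $\haus^{n-1}\bigl(\pi(\{J_f=0\})\bigr)=0$ for every
projection $\pi$ onto a hyperplane. Moreover, one of the functions $J_f$, $-J_f$
is positive a.e.\ in $\Om$.
\end{thm}

Here and below, each component of $f$ and of $Df$ is precisely represented, that
is, its value at $x$ is the upper limit of its averages over $B(x,r)$ as
$r\to0+$. We put $J_f(x)=\det Df(x)$.

Let us compare our argument with that of \cite{HM}, the only previous proof for
the full range of exponents that we know of. There, Theorem \ref{technical} comes
from a covering by cubes, a measurable selection of zeros of $J_f$, a Poincar\'e
inequality on the selected sets and a summation, while the case $q>n$ is quoted
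from \cite{CHMS}. We keep their observation that $Df$ is bounded on most lines,
but we work on one line at a time. The condition on the exponents says exactly
that $\frac1q+\frac1a\leq1$, so H\"older's inequality gives
\begin{equation}\label{key}
J_f\neq0\text{ a.e.}\qquad\text{and}\qquad
\frac{|D^2f|}{|J_f|}\in L^1_{\loc}(\Om).
\end{equation}
Hence $\log|J_f|$ has finite variation along almost every segment, and $J_f$
cannot reach zero there.

To pass to Theorem \ref{main}, the proof in \cite{HM} checks that the distortion
$|Df|^2/J_f$ is integrable and invokes \cite[Theorem 2.5]{CHMS}. That result rests
on a global invertibility theorem of Kr\"omer \cite{Kr} and on the openness and
discreteness of mappings with integrable distortion, due to Iwaniec and
\v{S}ver\'ak \cite{IS}. We use none of these results. Instead we repeat the
one-dimensional argument with $\log|f-y|$ and find that almost every segment
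misses $f^{-1}(y)$. Each preimage of $y$ then lies in a small rectangle of
positive degree, and the boundary condition leaves no room for two disjoint such
rectangles.

The remaining ingredients are not new. Lemma \ref{lm-jac} is a simple instance of
the integration by parts estimates used in proofs of openness and discreteness
(see Villamor and Manfredi \cite{VM}, Onninen and Zhong \cite{OZ}), and the final
count of degrees is the usual one (see Ball \cite{B} and \cite[Chapter 3]{HK14}).
Apart from the Sobolev embedding and density theorems, we quote only absolute
continuity on lines, basic properties of the Brouwer degree and invariance of
domain.

\section{Proof of the Theorems}

Both theorems rely on the following form of Gronwall's inequality.

\begin{lemma}\label{lm-log}
Let $I$ be a compact interval and let $u:I\to\RR^m$ be absolutely continuous. If
$u\neq0$ a.e.\ and $M:=\int_I |u'|/|u|<\infty$, then $u$ has no zero in $I$.
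\end{lemma}

\begin{proof}
For $\eps>0$ the function $\log(|u|+\eps)$ is absolutely continuous, and the
modulus of its derivative is at most $|u'|/|u|$ a.e. Thus
$|u(s)|+\eps\leq e^M(|u(t)|+\eps)$ for all $s,t\in I$. Letting $\eps\to0$, we see
that one zero of $u$ would force $u\equiv0$.
\end{proof}

By a \emph{segment of} a closed cube $Q$ we mean a segment which is parallel to an
edge and joins two opposite faces. ``Almost every segment'' refers to the measure
$\haus^{n-1}$ on these faces, and a prime denotes the derivative along the
segment. We recall the ACL property of Sobolev functions
\cite[Sections 4.8 and 4.9]{EG}. The cube may have any orientation, since
averaging over balls commutes with rotations.

\begin{thm}\label{ACL}
Let $h\in W^{1,1}_{\loc}(\Om,\RR^m)$ be precisely represented and let
$Q\subset\Om$ be a closed cube. Then on almost every segment of $Q$ the function
$h$ is absolutely continuous and $|h'|\leq|Dh|$ holds $\haus^1$-a.e.
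\end{thm}

In the next lemma a positive number divided by zero is understood as $+\infty$.

\begin{lemma}\label{lm-jac}
Let $\Om\subset\RR^2$ be open and let $f\in W^{1,2}_{\loc}(\Om,\RR^2)$ be
continuous with $J_f>0$ a.e. Then $J_f/|f-y|\in L^1_{\loc}(\Om)$ for every
$y\in\RR^2$.
\end{lemma}

\begin{proof}
We may take $y=0$. Let $V\in C^\infty(\RR^2,\RR^2)$ and
$0\leq\eta\in C_c^\infty(\Om)$. For any smooth $f$ the columns of $\adj Df$ are
divergence free, so $\dive\bigl((\adj Df)V(f)\bigr)=(\dive V)(f)\,J_f$ and
$$
\int_\Om\eta\,(\dive V)(f)\,J_f\,dx=-\int_\Om\nabla\eta\cdot(\adj Df)V(f)\,dx .
$$
This identity extends to our $f$, whose mollifications converge locally uniformly
and in $W^{1,2}_{\loc}$. The field $V(z)=z(|z|^2+\eps)^{-1/2}$ satisfies
$|V|\leq1$ and $\dive V(z)\geq(|z|^2+\eps)^{-1/2}$. Since $|\adj Df|=|Df|$ in the
plane, we obtain
$$
\int_\Om\frac{\eta\,J_f}{\sqrt{|f|^2+\eps}}\,dx\leq\int_\Om|\nabla\eta|\,|Df|\,dx .
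$$
Now let $\eps\to0+$ and use monotone convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{technical}}]
Fix a closed cube $Q\subset\Om$. By Theorem \ref{ACL}, \eqref{key} and Fubini's
theorem, on almost every segment $L$ of $Q$ the function $Df$ is absolutely
continuous with $|(Df)'|\leq|D^2f|$, the Jacobian is nonzero $\haus^1$-a.e., and
$|D^2f|/|J_f|$ is integrable. Being a polynomial in $Df$, the Jacobian is also
absolutely continuous on $L$, and by the product rule
$$
\int_L\frac{|J_f'|}{|J_f|}\,d\haus^1
\leq C(n)\max_L|Df|^{n-1}\int_L\frac{|D^2f|}{|J_f|}\,d\haus^1<\infty .
$$
By Lemma \ref{lm-log}, $J_f$ has no zero on $L$. We have shown that
\begin{equation}\label{good}
\max_L|Df|<\infty\quad\text{and}\quad\min_L|J_f|>0
\quad\text{for almost every segment $L$ of $Q$.}
\end{equation}
Since $\Om$ is a countable union of closed cubes with an edge in the direction of
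the projection $\pi$, the first assertion follows.

By continuity, $\operatorname{sgn}J_f$ is constant on each of the segments above.
Fubini's theorem shows that its distributional gradient vanishes inside every
cube $Q$, and hence in $\Om$. As $\Om$ is connected, $\operatorname{sgn}J_f$ is
a.e.\ equal to a constant, which is $1$ or $-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{technical} we may assume that $J_f>0$ a.e., after composing $f$
and $f_0$ with a reflection if necessary. The Sobolev embedding gives
$f\in W^{1,p}(\Om,\RR^2)$ for some $p>2$. Hence $f$ is continuous on
$\overline\Om$, it equals $f_0$ at every point of $\partial\Om$, and it is a limit
of smooth mappings both uniformly on $\overline\Om$ and in $W^{1,2}(\Om,\RR^2)$.

We recall what we need about the Brouwer degree (see \cite[Chapters 1--3]{FG}).
For a bounded open set $U$, a mapping $g\in C(\overline U,\RR^2)$ and
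$z\notin g(\partial U)$, the degree $\deg(g,U,z)$ is an integer. It depends on $g$
only through $g|_{\partial U}$, it is unchanged by uniformly small perturbations
of $g$, and it lies in $\{-1,0,1\}$ if $g$ is injective. Further, let
$U\subset\Om$ be open, let $B$ be an open disc disjoint from $f(\partial U)$, and
let $\varphi\in C_c^\infty(B)$ have integral $1$. Then
\begin{equation}\label{degree}
\deg(f,U,z)=\int_U\varphi(f)\,J_f\,dx\qquad\text{for every }z\in B .
\end{equation}
For smooth mappings this is the classical integral formula for the degree, and it
passes to $f$ by the approximation just mentioned.

\smallskip
\emph{Step 1. If $y\in\RR^2$ and $Q\subset\Om$ is a closed square, then
$y\notin f(L)$ for almost every segment $L$ of $Q$.}
By Lemma \ref{lm-jac} and Fubini's theorem, $J_f/|f-y|$ is integrable over almost
every segment $L$ of $Q$. By \eqref{good} and Theorem \ref{ACL} we may also assume
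that $\min_L J_f>0$, that $\max_L|Df|<\infty$, and that $f$ is absolutely
continuous on $L$ with $|f'|\leq|Df|$. Then $f\neq y$ holds $\haus^1$-a.e.\ on
$L$, and
$$
\int_L\frac{|f'|}{|f-y|}\,d\haus^1
\leq\frac{\max_L|Df|}{\min_LJ_f}\int_L\frac{J_f}{|f-y|}\,d\haus^1<\infty .
$$
Lemma \ref{lm-log} for $u=f-y$ gives $y\notin f(L)$.

\smallskip
\emph{Step 2. The mapping $f$ is injective in $\Om$.}
Suppose that $f(x_1)=f(x_2)=y$ for two distinct points of $\Om$, and take disjoint
closed squares in $\Om$ centered at $x_1$ and $x_2$. In each of them Step 1
provides four segments that miss $f^{-1}(y)$, one on each side of the center. They
enclose disjoint open rectangles $R_i\ni x_i$, $i=1,2$, with
$y\notin f(\partial R_i)$. Let $B$ be an open disc centered at $y$ and disjoint
from $f(\partial R_1)\cup f(\partial R_2)$. If we use \eqref{degree} for $U=R_i$
with $\varphi\geq0$ and $\varphi(y)>0$, the integrand is nonnegative, and it is
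positive a.e.\ near $x_i$. The degree is an integer, so
$$
\deg(f,R_i,z)\geq1\qquad\text{for all }z\in B\text{ and }i=1,2 .
$$

The compact set $f(\partial\Om)=f_0(\partial\Om)$ has empty interior, because it
is disjoint from $f_0(\Om)$ and lies in the closure of $f_0(\Om)$. We can thus
choose an open disc $B'\subset B\setminus f(\partial\Om)$, a point $z\in B'$ and a
function $0\leq\psi\in C_c^\infty(B')$ with integral $1$. By \eqref{degree},
\begin{align*}
2&\leq\deg(f,R_1,z)+\deg(f,R_2,z)=\int_{R_1\cup R_2}\psi(f)\,J_f\,dx\\
&\leq\int_\Om\psi(f)\,J_f\,dx=\deg(f,\Om,z)=\deg(f_0,\Om,z)\leq1,
\end{align*}
a contradiction.

\smallskip
So $f$ is continuous and injective in $\Om$. By invariance of domain it is open,
and therefore it is a homeomorphism of $\Om$ onto $f(\Om)$.
\end{proof}

\begin{remark}
The same proof works for every bounded domain $\Om\subset\RR^2$ and every
$f\in C(\overline\Om,\RR^2)\cap W^{2,1}_{\loc}(\Om,\RR^2)$ that satisfies
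\eqref{key} and equals $f_0$ on $\partial\Om$. Indeed,
$W^{2,1}_{\loc}\subset W^{1,2}_{\loc}$ in the plane, so only \eqref{degree} needs
a comment. Take a closed disc $K\subset B$ containing $z$ and the support of
$\varphi$. By the excision property of the degree, neither side of \eqref{degree}
changes if $U$ is replaced by an open set $U'\Subset U$ containing the compact set
$U\cap f^{-1}(K)$. On $U'$ we can approximate $f$ by mollification.
\end{remark}

\end{document}
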